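\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\GL{{\rm GL}} \def\PGL{{\rm PGL}} \def\SL{{\rm SL}}
\def\Sp{{\rm Sp}} \def\PGSp{{\rm PGSp}} \def\SO{{\rm SO}}
\def\PGSO{{\rm PGSO}} \def\Spin{{\rm Spin}} \def\Ind{{\rm Ind}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}} \def\fa{\mathfrak{a}} \def\fc{\mathfrak{c}}
\def\fe{\mathfrak{e}} \def\fl{\mathfrak{l}} \def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}} \def\fu{\mathfrak{u}} \def\fw{\mathfrak{w}}
\def\fx{\mathfrak{x}} \def\fy{\mathfrak{y}}
\def\cS{\mathcal{S}} \def\cL{\mathcal{L}} \def\cE{\mathcal{E}}
\def\cH{\mathcal{H}} \def\cT{\mathcal{T}}
\def\la{\langle} \def\ra{\rangle}

\begin{document}

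\title{Plancherel Formulae for Symmetric Spaces of $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horocycle transform is used to decompose the $L^2$-spaces of the $p$-adic
symmetric spaces $\GL_1\cdot E_6\backslash E_7$,
$\GL_1\cdot\Spin_{10}\backslash E_6$ and $F_4\backslash E_6$, and of the
Shalika models attached to three kinds of split Jordan algebras. The spectrum,
including its discrete part, is the one conjectured by Sakellaridis and
Venkatesh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we establish the decomposition conjectured by Sakellaridis and
Venkatesh for the $L^2$-spaces of the $p$-adic symmetric spaces
$$\GL_1\cdot E_6\backslash E_7,\qquad
\GL_1\cdot\Spin_{10}\backslash E_6,\qquad F_4\backslash E_6 .$$
Each of them will be related to a space for a group of type $A$ whose spectrum
is known. The conjecture concerns varieties without spherical roots of type
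$N$. Among the symmetric spaces of the exceptional groups, these three are the
only such varieties of rank larger than one. The same argument treats two
families of spaces for the even orthogonal groups.

Let $k$ be a finite extension of $\mathbb{Q}_p$, with uniformizer $\varpi$ and
residue field of order $q$. We denote an algebraic group and its group of
$k$-points by the same letter. To a spherical variety $X$ of a split group $G$
one attaches a dual group $\check G_X$ and a homomorphism
$\iota_X:\check G_X\times\SL_2(\C)\to\check G$, see \cite{SV,KS}. The following
is Conjecture 16.2.2 of \cite{SV}.

\begin{conj}\label{conj}
The representation $L^2(X)$ is a direct integral of representations
$\cH_\phi$ over the tempered Langlands parameters $\phi$ with values in
$\check G_X$, for the natural class of measures, where $\cH_\phi$ is a sum of
members of the Arthur packet with parameter
$\iota_X\circ(\phi\times{\rm id})$.
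\end{conj}

The general theory of \cite{SV} and of Delorme \cite{De} describes $L^2(X)$ in
terms of discrete spectra, which it leaves undetermined. The unramified
spectrum was studied by Sakellaridis \cite{Sa}. Gan and Gomez \cite{GG} treated
a number of spaces of low rank by theta correspondence; for $F_4\backslash E_6$
their answer is in terms of exceptional theta lifts. In arbitrary rank there
are the formulae of Beuzart-Plessis \cite{BP1,BP2}, Duhamel \cite{Du},
Mukherjee \cite{Mu}, and Lapid and Offen \cite{LO}, all for quotients of general
linear groups. The last of these is the closest to ours. It decomposes
$L^2(\Sp_{2n}\backslash\GL_{2n})$ into Speh representations, of which the
discrete ones had been shown to occur by Jacquet and by Smith \cite{Sm}.

Let $G$ be a split adjoint group, and $P=MN$ a parabolic subgroup with abelian
unipotent radical, from the following table.

\begin{center}
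\begin{tabular}{c|l|l|l|c}
 & $G$ & $N$ & $A$ & $r$\\ \hline
(1) & $\PGSO_{2n+4}$, $n\geq2$ & quadratic space $k^{2n+2}$ & $\SO_{2n+1}$ & $2$\\
(2) & $\PGSO_{4r}$, $r\geq 2$ & $\Lambda^2k^{2r}$ & $\PGSp_{2r}$ & $r$\\
(3) & $E_7$ & split Albert algebra & $F_4$ & $3$
\end{tabular}
\end{center}

\noindent
In each case $N$ is a split Jordan algebra of degree $r$, and $M$ acts
transitively on the nondegenerate characters of $N$. Fix such a character
$\psi$. Its stabilizer in $M$ is the split group $A$ of the table. We call
$S=AN$ the Shalika subgroup, and extend $\psi$ to $S$ trivially on $A$. In case
(2) this is the generalized Shalika model of Jiang and Qin \cite{JQ}, for the
adjoint group.

For $\PGL_{2r}$ and the algebra of $r\times r$ matrices, the same construction
gives the usual Shalika subgroup $S_r$. Let $\cT_r$ be the set of irreducible
tempered representations of $\PGL_{2r}$ whose parameter takes values in
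$\Sp_{2r}(\C)$. Let $\mu$ be a measure on $\cT_r$ in the natural class, that is,
in the class of the image of the Plancherel measure of $\SO_{2r+1}$. We will use
the following theorem of Duhamel \cite[Th\'eor\`eme 1.2]{Du}.

\begin{thm}\label{duhamel}
As a representation of $\PGL_{2r}$,
$$L^2(S_r\backslash\PGL_{2r},\psi)\cong\int^\oplus_{\cT_r}\tau\,d\mu(\tau).$$
\end{thm}

Choose a split maximal torus $T$ of $A$ and a set of simple roots. Let
$Z\subset T$ be the common kernel of the short simple roots. Let $Q=LU$ be the
parabolic subgroup of $G$ for which $L$ is the centralizer of $Z$ and the
weights of $T$ in $U$ are positive. Then $L/Z\cong\PGL_{2r}$. Half the sum of
the positive long roots of $A$ defines a positive character $\lambda$ of $L$.
For a tempered representation $\tau$ of $L/Z$, let $\Pi(\tau)$ be the Langlands
quotient of the normalized induced representation
$\Ind_Q^G(\tau\otimes\lambda)$. For $E_7$, in the numbering of Bourbaki, $L$ has
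simple roots $\alpha_2,\alpha_4,\dots,\alpha_7$, and
$\lambda=\omega_1+\omega_3$. Here is our main theorem.

\begin{thm}\label{main}
In each of the cases {\rm (1), (2), (3)},
$$L^2(M\backslash G)\cong L^2(S\backslash G,\psi)\cong
\int^\oplus_{\cT_r}\Pi(\tau)\,d\mu(\tau).$$
In particular these representations are multiplicity free. Their irreducible
subrepresentations are exactly the $\Pi(\tau)$ for which the parameter of $\tau$
is a sum of distinct irreducible symplectic representations.
\end{thm}

The result for $E_6$ is as follows.

\begin{thm}\label{e6}
Let $G$ be the split adjoint group of type $E_6$.
\begin{enumerate}
\item Let $P=MN$ and $Q'=L'U'$ be the maximal parabolic subgroups attached to
$\alpha_1$ and $\alpha_6$. For $\tau\in\cT_2$, regard the representation
$\Pi(\tau)$ of $\PGSO_{10}$ as a representation of $L'$. Then
$$L^2(M\backslash G)\cong\int^\oplus_{\cT_2}\Ind_{Q'}^G\Pi(\tau)\,d\mu(\tau).$$
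\item Let $Q$ be the standard parabolic subgroup with Levi subgroup of type
$A_2\times A_2$, and let $\lambda=\omega_2+\omega_4$. For a tempered
representation $\sigma$ of $\PGL_3$, let $\Pi(\sigma)$ be the Langlands quotient
of $\Ind_Q^G((\sigma\boxtimes\sigma^\vee)\otimes\lambda)$, the two factors being
identified by the diagram automorphism. Then
$$L^2(F_4\backslash G)\cong\int^\oplus\Pi(\sigma)\,d\sigma,$$
where $d\sigma$ is the Plancherel measure of $\PGL_3$.
\end{enumerate}
\end{thm}

\begin{rem}
We explain the relation with Conjecture \ref{conj}. The long roots of $A$ are the
roots of a Levi subgroup of $G$, of type $D_n$, $A_1^r$ or $D_4$. The
restriction of $\iota_X$ to $\SL_2(\C)$ is principal in the dual Levi subgroup,
so that its cocharacter is $2\lambda$. The group $\check G_X=\Sp_{2r}(\C)$ sits
in $\SL_{2r}(\C)\subset\check L$. Hence if $\tau$ has parameter $\phi$, the
Langlands parameter of $\Pi(\tau)$ is
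$$w\mapsto\iota_X\big(\phi(w),{\rm diag}(|w|^{1/2},|w|^{-1/2})\big).$$
The same holds for $F_4\backslash E_6$, with $\check G_X=\SL_3(\C)$. We do not
construct Arthur packets for $E_6$ or $E_7$. Conjecture \ref{conj} is proved in
the sense that the representations which occur belong to the $L$-packet that
the Arthur packet is required to contain. In Theorem \ref{e6}(1) they are
unitarily induced from such representations, and we have not determined whether
they are irreducible.
\end{rem}

We close the introduction with an outline of the proof, which has two parts. In
the first we embed $\int^\oplus\Pi(\tau)d\mu(\tau)$ in $L^2(S\backslash G,\psi)$
by integrating over $(S\cap Q)\backslash S$. Integrals of this kind were used to
construct invariant linear forms in \cite{JR,GRS,JQ}, and their relation with
intertwining operators appears, for $\Sp_{4n}$, in the work of Lapid and Mao
\cite{LM}. A positivity argument, which goes back to Herz (compare
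\cite{CHH,BK}), then shows that the image carries the slowest possible decay of
matrix coefficients, and that its orthogonal complement cannot have the
corresponding exponent.

In the second part we show that this complement is zero. We expand a Shalika
functional along a sequence of unipotent groups, in the manner of the theory of
derivatives \cite{BZ} (see also \cite{DP}). If the expansion stops early, it
yields an exponent which decays too slowly to occur in $L^2$ at all. If it runs
to the end, it yields exactly the exponent of $\Pi(\tau)$. For $E_7$ a further
step is needed, for which we use the deformation of Whittaker data due to Gomez,
Gourevitch and Sahi \cite{GGS}. The idea of reading off an exponent from a
maximal nilpotent orbit is found in M\oe glin \cite{Mo}.

\section{The structure of the Shalika subgroup}

This section collects the facts about roots that we need. Fix a nontrivial
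character $\psi_0$ of $k$, and let $(\ ,\ )$ be the Killing form of the Lie
algebra $\fg$ of $G$. If $\fr$ is the Lie algebra of a unipotent subgroup and
$x\in\fg$ is orthogonal to $[\fr,\fr]$, then
$\psi_x(\exp v)=\psi_0((x,v))$ is a character of $\exp\fr$.

There is an $\mathfrak{sl}_2$-triple $(e^+,h,e^-)$ with centralizer $A$ such that
$\psi=\psi_{e^-}$ on $N$, and
$$\fg=\fa\oplus J^+\oplus J^0\oplus J^- .$$
Here $h$ acts on the four summands by $0,2,0,-2$, the Lie algebra of $N$ is
$J^+$, and ${\rm ad}\,e^-$ gives isomorphisms of $A$-modules
$J^+\to J^0\to J^-$. The nonzero weights of $T$ in $J^+$ are the short roots of
$A$, each with multiplicity one. The weight zero has multiplicity $r$. In the
usual coordinates the short roots are
$$(1)\ \pm\epsilon_i;\qquad (2)\ \pm\epsilon_i\pm\epsilon_j;\qquad
(3)\ \pm\epsilon_i,\ \ \tfrac12(\pm1,\pm1,\pm1,\pm1).$$
For a set $B$ of weights, $J^\pm[B]$ and $J^0[B]$ denote the sums of the
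corresponding weight spaces. By the spectral theorem for Jordan algebras, the
$A$-conjugates of $J^+[0]$ are Zariski dense in $J^+$.

The short simple roots $\beta_1,\dots,\beta_{r-1}$ form a system of type
$A_{r-1}$. The group $L$ is of type $A_{2r-1}$ with centre $Z$. In cases (1) and
(2) this is seen from the action of $Z$ on the quadratic space defining $G$. In
case (3), $L$ has $30$ roots and semisimple rank at most $5$, which leaves only
$A_5$. Since $L$ contains the triple, we can identify $L/Z$ with $\PGL_{2r}$ so
that
$$h=\begin{pmatrix}1_r&0\\0&-1_r\end{pmatrix},\qquad
e^-=\begin{pmatrix}0&0\\1_r&0\end{pmatrix}.$$
Then $S_L=S\cap L$ is the inverse image of $S_r$.

Let $\rho_s$ and $\rho_l$ be half the sums of the positive short and long roots.
The weight $\rho_l$ is orthogonal to the $\beta_i$, and has positive product with
the long simple roots. It therefore defines a positive character $\lambda$ of
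$L$ which is strictly dominant for $Q$. On $Z$, the modulus characters
$\delta=\delta_Q$ and $\delta_{S\cap Q}$ are given by the weights
$8\rho_s+2\rho_l$ and $4\rho_s+2\rho_l$. As $S_r$ has no nontrivial positive
character, it follows that
\begin{equation}\label{modulus}
\delta_{S\cap Q}=\delta^{1/2}\lambda\quad\text{on }S_L .
\end{equation}
We put $\kappa=\delta^{1/2}\lambda^{-1}$, which on $Z$ is given by $4\rho_s$.

For a cocharacter $z$ of $T$, let $U(z)$ be the unipotent subgroup of $G$ on
which $z$ has positive weights, and put
$$c(z)=\prod_{\beta\ \text{short},\ \la\beta,z\ra>0}q^{-2\la\beta,z\ra}.$$
Let $\zeta$ be a cocharacter of $Z$ with $U(\zeta)=U$. Then
$c(\zeta)=\kappa(\zeta(\varpi))$.

Finally, fix $w\in A$ acting on $T$ by inversion. Fix also a hyperspecial
subgroup $K$ of $G$ adapted to a split maximal torus containing $T$. The letter
$K'$ will denote a principal congruence subgroup of $K$, and $e_{K'}$ the average
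over it. The group $K'$ has an Iwahori factorization with respect to every
cocharacter of $T$.

\section{Shalika models of Langlands quotients}\label{embed}

Our object in this section is to embed $\int^\oplus\Pi(\tau)d\mu(\tau)$ in
$L^2(S\backslash G,\psi)$. Write
$$\cS=C_c^\infty(S\backslash G,\psi),\qquad \cL=L^2(S_L\backslash L,\psi),
\qquad \cL_0=L^2(S_L\backslash L).$$
Groups act by right translation. The representation $\cL$ is tempered by Theorem
\ref{duhamel}. So is $\cL_0$, since it is parabolically induced from the
representation $L^2(\GL_r)$ of $\GL_r\times\GL_r$.

\subsection{Facts on tempered representations}

Let $\Xi^L$ be the Harish-Chandra function of $L$, and $\bar U$ the opposite of
$U$. For $g\in UlK$ with $l\in L$, put $b(g)=\delta^{1/2}\lambda(l)\,\Xi^L(l)$.
We recall three results. The first is in \cite{CHH}. The other two are part of
the Langlands classification, see \cite[XI.2]{BW} and \cite[IV.2]{W}.

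\begin{enumerate}
\item[(T1)] Let $\xi,\xi'$ be vectors in a tempered unitary representation of $L$
which are fixed by an open subgroup. Then
$|\la l\xi,\xi'\ra|\leq C\,\Xi^L(l)\|\xi\|\|\xi'\|$, where $C$ depends only on
that subgroup.

\item[(T2)] The function $b$ is integrable on $\bar U$. For $\sigma$ irreducible
and tempered, the image of $\Ind_Q^G(\sigma\otimes\lambda)$ under the
intertwining integral $\int_{\bar U}\varphi(\bar ug)d\bar u$ is the Langlands
quotient.

\item[(T3)] Suppose also that $\sigma$ is trivial on $Z$, and let
$a=\zeta(\varpi)$. For $\varphi\in\Ind_Q^G(\sigma\otimes\lambda)$ and
$\varphi'\in\Ind_Q^G(\sigma\otimes\lambda^{-1})$,
$$\lim_{m\to\infty}\int_{\bar U}\la\varphi(\bar u),\varphi'(a^{-m}\bar ua^m)\ra
\,d\bar u=\int_{\bar U}\la\varphi(\bar u),\varphi'(1)\ra\,d\bar u .$$
\end{enumerate}

\noindent
By a change of variable, the integral on the left in (T3) equals
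\begin{equation}\label{change}
c(\zeta)^{-m}\int_{Q\backslash G}\la\varphi(ga^{-m}),\varphi'(g)\ra\,dg .
\end{equation}

\subsection{The horocycle transform}

Let $\varphi\in\Ind_Q^G(C_c^\infty(S_L\backslash L,\psi)\otimes\lambda)$, and put
$\Phi(g)=\varphi(g)(1)$. The character $\psi$ is trivial on $S\cap U$. In view of
\eqref{modulus} we can form
$$E\varphi(g)=\int_{(S\cap Q)\backslash S}\psi(s)^{-1}\Phi(sg)\,ds
=\int_{S\cap U}\Phi(wug)\,du ,$$
where the second integral is over the open cell. For a smooth vector $F$ of
$L^2(S\backslash G,\psi)$, define a function $RF(g)$ on $L$ by
$$RF(g)(l)=\kappa(l)^{-1}\int_{(S\cap U)\backslash U}F(ulg)\,du .$$
Conjugation by $w$ preserves $L$, $S_L$ and $\psi$, and inverts $\delta$ and
$\lambda$. Let $\iota$ be the unitary operator $\iota\xi(l)=\xi(wlw^{-1})$ on
$\cL$. With compatible measures, integration in stages gives
\begin{equation}\label{adjoint}
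\la E\varphi,F\ra=\int_{Q\backslash G}\la\varphi(g),RF(g)\ra\,dg,\qquad
RE\varphi(g)=\int_U\iota\varphi(wug)\,du .
\end{equation}
Consequently,
\begin{equation}\label{inner}
\la E\varphi,E\varphi'\ra=\int_K\int_U
\la\iota\varphi(wu\gamma),\varphi'(\gamma)\ra\,du\,d\gamma .
\end{equation}

We now justify these formulae. Everything makes sense with $\psi$ replaced by $1$
and $\cL$ by $\cL_0$, and we keep the letters $E$ and $R$ in that case. For
nonnegative functions the formulae then hold by Tonelli's theorem. Put
$\|\varphi\|=\max_{\gamma\in K}\|\varphi(\gamma)\|$. If $\varphi,\varphi'$ are
fixed by $K'$, then by (T1) and (T2) the right side of \eqref{inner} converges
absolutely, and is at most $C_{K'}\|\varphi\|\|\varphi'\|$. Hence $E|\varphi|$ is
square integrable, which gives the absolute convergence needed for
\eqref{adjoint} and \eqref{inner}.

The same bound extends $E$, together with \eqref{inner}, to all smooth sections
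with values in $\cL$. Now take $\varphi$ supported on $QK'$ in \eqref{adjoint}.
We see that $F\mapsto RF(1)$ is a bounded map from
$L^2(S\backslash G,\psi)^{K'}$ to $\cL$, and similarly for the trivial character.

Let $\cE$ be the closure of the image of $E$, and let $\cH$ be its orthogonal
complement. By \eqref{adjoint}, $RF=0$ for every smooth vector $F$ of $\cH$.

\subsection{Spectral decomposition}

Decompose $\cL$ by Theorem \ref{duhamel}. The members of $\cT_r$ are self-dual, so
their classes are fixed by every algebraic automorphism of $\PGL_{2r}$. Therefore
$\iota$ commutes with the spectral projections. It is thus a direct integral of
unitary operators $\iota_\tau$, which intertwine $\tau$ with its conjugate by $w$.
Since the constant in (T1) does not depend on $\tau$, Fubini's theorem turns
\eqref{inner} into
$$\la E\varphi,E\varphi'\ra=\int_{\cT_r}
[\varphi_\tau,\varphi'_\tau]_\tau\,d\mu(\tau).$$
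Here $[\ ,\ ]_\tau$ is the invariant form on $\Ind_Q^G(\tau\otimes\lambda)$ given
by the right side of \eqref{inner}, with $\iota_\tau$ in place of $\iota$. By
(T2), the quotient by its left kernel is $\Pi(\tau)$.

We may multiply $\varphi_\tau$ by any bounded measurable function of $\tau$. This
shows that $[\varphi_\tau,\varphi_\tau]_\tau\geq0$ almost everywhere. There is a
countable set of sections $\varphi$ whose values are dense in every finite
dimensional space $\Ind_Q^G(\tau\otimes\lambda)^{K'}$, for almost all $\tau$. So
$[\ ,\ ]_\tau$ is almost always a unitary structure on $\Pi(\tau)$.

Thus $\cE$ is a closed subspace of $\int^\oplus\Pi(\tau)d\mu(\tau)$. It is stable
under bounded measurable functions of $\tau$, and countably many of its elements
span almost every fibre. Hence it is the whole space, and we have proved the
following.

\begin{prop}\label{image}
There is a unitary isomorphism
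$\cE\cong\int^\oplus_{\cT_r}\Pi(\tau)\,d\mu(\tau)$.
\end{prop}

\section{Decay of matrix coefficients}\label{decay}

We next find exponents which cannot occur in $\cH$. Let
$$\Xi_\lambda(g)=\int_Kb(\gamma g)\,d\gamma$$
be the spherical function of $G$ with parameter $\lambda$. As $-\lambda$ is
conjugate to $\lambda$, we have $\Xi_\lambda(g^{-1})=\Xi_\lambda(g)$.

Order the roots of $G$ compatibly with those of $A$, and let $\rho$ be half the
sum of the positive ones. On $T$ we have $\rho-\lambda=4\rho_s$. The usual
estimate for spherical functions therefore reads
\begin{equation}\label{spherical}
\Xi_\lambda(z(\varpi)^{\pm m})\ll m^C\,c(z)^m\qquad(m\geq1)
\end{equation}
for a dominant cocharacter $z$ of $T$. By conjugation under the Weyl group of $A$,
it holds for every $z$. For $z=\zeta$ one can take $C=0$. Indeed, apply (T3) and
\eqref{change} to spherical vectors, where $\sigma$ is induced from the trivial
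character of a Borel subgroup of $L$.

Let $f\in\cS$. There is a nonnegative $K$-fixed section $\varphi$, for the trivial
character, with $|f|\leq E\varphi$. One need only take $\varphi(1)$ to be large on
a large compact set. By \eqref{adjoint} and (T1),
$$|\la gf,f\ra|\leq\la gE\varphi,E\varphi\ra
=\int_K\la\varphi(\gamma g),RE\varphi(\gamma)\ra\,d\gamma\ll\Xi_\lambda(g).$$
The product formula for spherical functions now gives
\begin{equation}\label{herz}
\|e_{K'}gf\|^2\ll\int_K\Xi_\lambda(g^{-1}\gamma g)\,d\gamma=\Xi_\lambda(g)^2,
\end{equation}
with a constant depending only on $f$ and $K'$.

In the direction $\zeta$ we need something more precise.

\begin{lem}\label{limit}
Let $a=\zeta(\varpi)$, $f\in\cS$ and $F\in\cH^{K'}$. Then
$c(\zeta)^{-m}\la a^{-m}f,F\ra$ tends to $0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Take $\varphi$ as above, and let $f'\in\cS$. By \eqref{adjoint} and the change of
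variable in \eqref{change},
$$c(\zeta)^{-m}|\la a^{-m}f,f'\ra|\leq\int_{\bar U}
\la\varphi(\bar u),R|f'|(a^{-m}\bar ua^m)\ra\,d\bar u .$$
Here $R|f'|$ is a smooth vector of $\Ind_Q^G(\cL_0\otimes\lambda^{-1})$. By (T1),
the integrand is at most a constant times the integrand of (T3) for the spherical
vectors used above. These majorants converge pointwise, and by (T3) their
integrals converge to the integral of the limit. The generalized dominated
convergence theorem thus gives
\begin{equation}\label{limsup}
\limsup_m\ c(\zeta)^{-m}|\la a^{-m}f,f'\ra|\leq\la\xi,R|f'|(1)\ra ,
\end{equation}
where $\xi=\int_{\bar U}\varphi(\bar u)d\bar u=\iota^{-1}RE\varphi(w^{-1})$ lies
in $\cL_0$.

Any compact open subgroup $U^\circ$ of $U$ fixes $a^{-m}f$ for large $m$. So on
the right of \eqref{limsup} we may replace $f'$ by its average over $U^\circ$. If
an integrable function on $(S\cap U)\backslash U$ is averaged over an increasing
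sequence of compact subgroups exhausting $U$, then its $L^1$-norm decreases to the
absolute value of its integral. (This is clear for compact support, and follows in
general by approximation.) We apply this to $u\mapsto f'(ul)$ for each $l\in L$,
and use dominated convergence on $S_L\backslash L$. The result is
$$\limsup_m\ c(\zeta)^{-m}|\la a^{-m}f,f'\ra|
\leq\la\xi,|Rf'(1)|\ra\leq\|\xi\|\,\|Rf'(1)\| .$$

The vectors $c(\zeta)^{-m}e_{K'}a^{-m}f$ are bounded by \eqref{herz}, and
$f'\mapsto Rf'(1)$ is bounded on $K'$-fixed vectors. Hence the last inequality
extends from $\cS^{K'}$ to its closure, which contains $F$. Since $RF=0$, the
lemma follows.
\end{proof}

Let now $z$ be any cocharacter of $T$, and $a=z(\varpi)$. Suppose that
$F\in\cH^{K'}$ satisfies $e_{K'}aF=cF$ with $c>0$. The Iwahori factorization gives
$e_{K'}a^mF=c^mF$, so that for $f\in\cS^{K'}$,
$$\la f,F\ra=c^{-m}\la e_{K'}a^{-m}f,F\ra .$$
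If $c>c(z)$, the right side tends to zero by \eqref{spherical} and \eqref{herz}. If
$z=\zeta$ and $c=c(\zeta)$, it does so by Lemma \ref{limit}. We arrive at the
following proposition.

\begin{prop}\label{noexp}
Assume that $c>c(z)$, or that $z=\zeta$ and $c=c(\zeta)$. Then $c$ is not an
eigenvalue of $e_{K'}z(\varpi)$ on $\cH^{K'}$.
\end{prop}

\section{Jacquet modules of representations with a Shalika model}\label{expand}

In this section $\pi$ is a smooth representation of $G$ which is a quotient of
$\cS$, and which carries a nonzero linear form $\ell_0$ transforming by $\psi$
under $S$. We will show that $\pi$ has one of the exponents excluded by
Proposition \ref{noexp}.

\subsection{Two lemmas}

The first is the exchange of roots, a consequence of the Stone--von Neumann
theorem; see \cite[Lemma 2.2]{GRS} and \cite{GGS}.

\begin{lem}\label{exchange}
Let $\fe=\fc\oplus\fx\oplus\fy$ be the Lie algebra of a unipotent subgroup, with
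$[\fe,\fe]\subset\fc$, and let $x\in\fg$. Assume that the form $(x,[\ ,\ ])$
vanishes on $\fe\times\fc$, $\fx\times\fx$ and $\fy\times\fy$, and puts $\fx$ and
$\fy$ in duality. Let $\ell\neq0$ be a linear form on a smooth representation of
$\exp\fe$ which transforms by $\psi_x$ under $\exp(\fc+\fx)$. Then
$$\ell'(v)=\int_{\fy}\psi_x(\exp y)^{-1}\ell(\exp y\cdot v)\,dy$$
has compactly supported integrand, and is a nonzero form transforming by $\psi_x$
under $\exp(\fc+\fy)$.
\end{lem}

Suppose that an element $d$ preserves these data and that $\ell(dv)=\eta(d)\ell(v)$.
The integral shows that $\ell'(dv)=\eta(d)|\det(d\,|\,\fy)|\,\ell'(v)$.

\begin{lem}\label{fourier}
Let $D$ be an algebraic group acting linearly on a vector space $W$ over $k$, and
transitively on the nontrivial characters of $W$. Let $V$ be a smooth
representation of $D\ltimes W$, and let $\ell$ be a linear form on $V$ which
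transforms by a character $\eta$ under $D$ and is not $W$-invariant. Then for each
character $\chi\neq1$ of $W$ there is a nonzero form on $V$ which transforms by
$\chi$ under $W$, and by $\eta\,|\det(\,\cdot\,|\,W)|$ under the stabilizer of
$\chi$ in $D$.
\end{lem}

\begin{proof}
For $v\in V$, the function $u\mapsto\ell(uv)$ on $W$ is the Fourier transform of a
distribution on $\widehat W$. This distribution is fixed by an open subgroup of
$D$. Away from the trivial character it therefore has a locally constant density
$\ell_\chi(v)$. If all the $\ell_\chi$ vanish, then $\ell$ is $W$-invariant. We
have $\ell_\chi(uv)=\chi(u)\ell_\chi(v)$, and
$\ell_\chi(dv)=\eta(d)|\det(d\,|\,W)|\,\ell_{d^{-1}\chi}(v)$. The lemma follows.
\end{proof}

\subsection{The expansion}\label{chain}

We will use cocharacters $z_1,\dots,z_{r-1}$ of $T$, to be specified in each case.
Put $G_0=G$. Let $G_j$ be the centralizer of $z_1,\dots,z_j$, and put
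$$U_j=G_{j-1}\cap U(z_j),\qquad N_j=N\cap G_j,\qquad \zeta_j=z_1+\dots+z_j .$$
Let $B_j$ be the set of short roots occurring in $U_j$. Let $T_j\subset T$ be the
common kernel of $\beta_1,\dots,\beta_j$, so that $T_0=T$ and $T_{r-1}=Z$. Choose
nonzero vectors $y_j\in J^+[-\beta_j]$. We will also have subgroups
$H_j\subset A\cap G_j$, normalized by $T$, with $H_0=A$. The following conditions
will hold for $1\leq j\leq r-1$.

\begin{enumerate}
\item[(a)] $\beta_j\in B_j$, and $\la\beta,z_j\ra=1$ for all $\beta\in B_j$. The
group $H_j$ is a special linear or symplectic group, and $J^-[B_j]$ is its
standard representation, of dimension at least $2$.
\item[(b)] The groups $U_j$ and $H_j$ fix $y_i$ for $i<j$, and
$(A\cap U_j)H_j\subset H_{j-1}$.
\item[(c)] $\la\beta_i,\zeta_j\ra=0$ for $i<j$, the cocharacter $\zeta_j$ is
nonnegative on $B_1,\dots,B_j$, and $U(\zeta_j)\subset U_1\cdots U_j$.
\end{enumerate}

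Put $d_j=\prod_{\beta\in B_j}|\beta|$. By a \emph{form of level $j$} we mean a
nonzero linear form on $\pi$ which transforms
\begin{itemize}
\item by $\psi_{y_i}$ under $U_i$, for $1\leq i\leq j$;
\item by $\psi$ under $N_j$, and by $(d_1\cdots d_j)^2$ under $T_j$;
\item trivially under the stabilizer of $y_j$ in $H_j$ (under $A$, if $j=0$).
\end{itemize}
Thus $\ell_0$ is a form of level $0$.

Let $\ell$ be a form of level $j-1$. By (b), and because $N$ is abelian, the groups
$U_j$, $N_{j-1}$ and $D=T_{j-1}H_j$ fix $y_1,\dots,y_{j-1}$. So they act on the
twisted Jacquet module of $\pi$ for $U_1\cdots U_{j-1}$, through which $\ell$
factors. We work with this module. By (b), $\ell$ is invariant under
$(A\cap U_j)H_j$. Put
$$\fc={\rm Lie}(A\cap U_j)\oplus{\rm Lie}(N_j)\oplus J^+[B_j],\qquad
\fx=J^+[-B_j],\qquad \fy=J^0[B_j].$$
Then $\exp(\fc+\fx)=(A\cap U_j)N_{j-1}$. We claim that Lemma \ref{exchange} applies
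with $x=e^-$. By (a), the weights of $z_j$ larger than $1$ in ${\rm Lie}(G_{j-1})$
occur only in $\fa$, which gives $[\fe,\fe]\subset\fc$. The element $e^-$ pairs
only with $J^+[0]$, and is orthogonal to $[\fa,\fg]$. This gives the vanishing
conditions. The duality holds because ${\rm ad}\,e^-$ maps $J^+[-B_j]$ onto
$J^0[-B_j]$.

We obtain a nonzero form $\ell'$ which transforms by $\psi_{e^-}$ under
$\exp(\fc+\fy)$. It is invariant under $H_j$, and transforms by
$(d_1\cdots d_{j-1})^2d_j$ under $T_{j-1}$. Now $\exp(\fc+\fy)$ is normal in
$U_jN_j$, with abelian quotient $W=J^-[B_j]$. Also $\psi_{e^-}$ is a character of
$U_jN_j$ which is trivial on $U_j$. So $D\ltimes W$ acts on the coinvariants of
$(\exp(\fc+\fy),\psi_{e^-})$, and there are two cases.

\begin{enumerate}
\item The form $\ell'$ is not $W$-invariant. Then Lemma \ref{fourier}, with
$\chi=\psi_{y_j}$, produces a form of level $j$.

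\item The form $\ell'$ is $W$-invariant, hence $U_j$-invariant. By (c) it is then
invariant under $U(\zeta_j)$, the element $\zeta_j(\varpi)$ lies in $T_{j-1}$, and
$(d_1\cdots d_j)^2$ takes the value $c(\zeta_j)$ there. Since $\zeta_j$ is $1$ on
$B_j$, we find that
$$\ell'(\zeta_j(\varpi)v)=q^{|B_j|}c(\zeta_j)\,\ell'(v).$$
\end{enumerate}

It remains to give the data in each case, and to deal with a form of level $r-1$.

\subsection{The orthogonal groups}

In case (1), take $z_1=(1,\dots,1)$, $\beta_1=\epsilon_n$ and $H_1=\SL_n$. Then
$B_1=\{\epsilon_1,\dots,\epsilon_n\}$, and (a), (b), (c) are clear. The weights of
$U$ which do not occur in $U_1$ are the long roots $\epsilon_i-\epsilon_j$ with
$i<j$. Their root groups lie in $H_1$ and fix $y_1$.

In case (2), let $z_j$ be the $j$-th coordinate cocharacter, and
$\beta_j=\epsilon_j-\epsilon_{j+1}$. Let $H_j=\Sp_{2(r-j)}$ act on the coordinates
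after the $j$-th. Then $B_j=\{\epsilon_j\pm\epsilon_i:i>j\}$. If $\alpha$ is a
weight of $U_j$ or a root of $H_j$, and $i<j$, then $\alpha-\beta_i$ is not a weight
of $\fg$. This gives (b), and the other conditions are clear. The only weight of
$U$ which does not occur in $U_1\cdots U_{r-1}$ is $2\epsilon_r$. Its root group
lies in $H_{r-1}$ and fixes $y_{r-1}$.

In both cases the $y_j$ lie in the Lie algebra $\fl$ of $L$, and the $B_j$ partition
the positive short roots. Therefore a form of level $r-1$ is $U$-invariant, and
transforms by $\kappa$ under $Z$.

\subsection{The group $E_7$}\label{e7}

We take the simple roots of $F_4$ to be
$$\epsilon_3-\epsilon_4,\qquad-\epsilon_1-\epsilon_3,\qquad
\beta_1=\epsilon_1,\qquad\beta_2=\tfrac12(-1,1,1,1).$$
Put $z_1=(1,1,0,0)$ and $z_2=(-1,1,0,0)$. Let $H_1=\Sp_6$ and $H_2=\Sp_4$ be the
derived groups of $A\cap G_1$ and $A\cap G_2$. Then
$$B_1=\{\epsilon_1,\ \epsilon_2,\ \tfrac12(1,1,\pm1,\pm1)\},\qquad
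B_2=\{\tfrac12(-1,1,\pm1,\pm1)\}.$$
The weights of $U_2$ are $\epsilon_2-\epsilon_1$ and the members of $B_2$. For none
of these weights $\alpha$ is $\alpha-\epsilon_1$ a weight of $\fg$. For a root
$\alpha$ of $H_2$, the difference $\alpha-\epsilon_1$ is not a weight of $J^+$. Also
$\zeta_2=(0,2,0,0)$. Conditions (a), (b), (c) follow.

This time a form $\ell$ of level $2$ need not be $U$-invariant, since the positive
short roots $-\epsilon_3$ and $-\epsilon_4$ have not appeared. To go further we use
that $\pi$ is a quotient of $\cS$. Write $\fg_x$ for the centralizer of $x$.

\begin{lem}\label{relevant}
If the twisted Jacquet module of $\pi$ for $(\exp\fr,\psi_x)$ is nonzero, then
$x+\fr^\perp$ contains an element $x'$ with $\dim\fg_{x'}\geq31$.
\end{lem}

\begin{proof}
The twisted Jacquet module of $\cS$ is nonzero too. By \cite[\S6]{BZ} there is a
$g\in G$ such that $\psi(gug^{-1})=\psi_x(u)$ for all $u\in\exp\fr\cap g^{-1}Sg$.
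In terms of Lie algebras, this says that ${\rm Ad}(g)(x+\fr^\perp)$ meets
$e^-+\fs^\perp=e^-+J^0+J^+$.

It is enough to bound the centralizer on a Zariski dense subset of the latter.
Conjugating first by $N$ and then by $A$, over $\bar k$, we are reduced to elements
of $e^-+J^+[0]$. Such an element lies in the centralizer of $T$, which is reductive
of rank $7$, so it has a centralizer of dimension at least $7$ there. It also
commutes with the $24$ long root spaces of $\fa$.
\end{proof}

Put $x=e^-+y_1+y_2$ and $h_x=h+(4,4,4,4)$. In $[\fl,\fl]=\mathfrak{sl}_6$ we have
$$x=\begin{pmatrix}0&y\\1_3&0\end{pmatrix},\qquad
h_x={\rm diag}(5,1,-3,3,-1,-5),$$
with $y$ a regular nilpotent $3\times3$ matrix. Thus $x$ is regular nilpotent in
$\fl$, and $h_x,x$ belong to an $\mathfrak{sl}_2$-triple with $[h_x,x]=-2x$. The
values of $(4,4,4,4)$ on the roots of $A$ are multiples of $4$. Hence $h_x$ has even
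eigenvalues on $\fg$. Its centralizer lies in $\fa\oplus J^0$, and has dimension
$22+9$. It follows that $\dim\fg_x=31$.

We take $\zeta=(0,32,-15,-17)$, which is a cocharacter of $Z$ with $U(\zeta)=U$. For
rational $t\geq1/4$, grade $\fg$ by the eigenvalues of $h_x+t\zeta$, and let $\fr_t$
be the sum of the parts of degree greater than $1$. As $x$ has degree $-2$, $\psi_x$
is a character of $\exp\fr_t$. We have
$$h_x+\tfrac14\zeta=h+(4,12,0,0)+(0,0,\tfrac14,-\tfrac14).$$
The eigenvalues of $h+(4,12,0,0)$ are even, and the last term changes them by at most
$1/2$. The roots which are positive on $(4,12,0,0)$ are the weights of $U_1U_2$.
Therefore $\exp\fr_{1/4}=U_1U_2N_2$, and $\ell$ transforms by $\psi_x$ under this
group. For large $t$, on the other hand, $\exp\fr_t$ contains $U$. We will carry the
form across the finitely many values of $t$ at which $\fr_t$ changes.

Fix such a value $t$. Since $h_x$ has even eigenvalues, the part of degree $1$ is a
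sum $\fx\oplus\fy'$, with $\zeta$ negative on $\fx$ and positive on $\fy'$. Just before
$t$ our algebra is $\fr_t\oplus\fx$, and just after $t$ it is $\fr_t\oplus\fy'$. Both
$\fx$ and $\fy'$ are isotropic for $(x,[\ ,\ ])$. The radical of this form on
$\fx\oplus\fy'$ is the part $\fw$ of $\fg_x$ of degree $1$. As $h_x$ has nonpositive
eigenvalues on $\fg_x$, we have $\fw\subset\fy'$. Let $\fy$ be a $Z$-stable complement
to $\fw$ in $\fy'$.

Lemma \ref{exchange} converts our form for $\fr_t\oplus\fx$ into a nonzero form for
$\fr_t\oplus\fy$. In doing so it multiplies the character of $Z$ by
$|\det(\,\cdot\,|\,\fy)|=|\det(\,\cdot\,|\,\fx)|^{-1}$.

We claim that the new form transforms by $\psi_x$ under all of $\exp(\fr_t+\fy')$.
Otherwise $\fw$ acts nontrivially on the coinvariants of
$(\exp(\fr_t+\fy),\psi_x)$, and these have a quotient on which $\fw$ acts by a
nontrivial character. Lemma \ref{relevant} then gives an element
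$$x'=x+x_{-1}+(\text{terms of degree}>-1),$$
where $x_{-1}$ has degree $-1$, $(x_{-1},\fw)\neq0$, and $\dim\fg_{x'}\geq31$. The
lowest terms of the elements of $\fg_{x'}$ span a subspace of $\fg_x$ of dimension
$\dim\fg_{x'}$, hence all of $\fg_x$. In particular $\zeta$, regarded as an element of
$\fg_x$ of degree $0$, is the lowest term of some $\zeta+v\in\fg_{x'}$. The part of
degree $-1$ of the equation $[\zeta+v,x']=0$ is
$$[\zeta,x_{-1}]+[v_1,x]=0,$$
where $v_1$ is the part of $v$ of degree $1$. So $[\zeta,x_{-1}]$ is orthogonal to
$\fg_x$. As $[\zeta,\fw]=\fw$, we get $(x_{-1},\fw)=0$. This contradiction proves the
claim.

We thus reach a nonzero $U$-invariant form, and it remains to find its character on
$Z$. The sum of all the spaces $\fx$ is the part of $\fr_{1/4}$ on which $\zeta$ is
negative. A root with positive second coordinate is nonnegative on $\zeta$. The other
nonzero weights of $\fr_{1/4}$ are $\epsilon_1$, $\epsilon_1\pm\epsilon_3$ and
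$\epsilon_1\pm\epsilon_4$, which occur in $U_1$, and $\pm\epsilon_3,\pm\epsilon_4$,
which occur in $N_2$. So the part in question has dimension four, with weights
\begin{equation}\label{four}
\epsilon_1+\epsilon_3,\quad\epsilon_1+\epsilon_4,\quad\epsilon_3,\quad\epsilon_4 .
\end{equation}
Since $\epsilon_1$ is trivial on $Z$, the character is
$(d_1d_2)^2|\epsilon_3|^{-2}|\epsilon_4|^{-2}=\kappa$.

Putting the three cases together, we have the following proposition.

\begin{prop}\label{hasexp}
Let $\pi$ be a quotient of $\cS$ with ${\rm Hom}_S(\pi,\psi)\neq0$. Then for one of the
pairs
$$(z,c)=(\zeta_j,\,q^{|B_j|}c(\zeta_j)),\ \ 1\leq j\leq r-1,\qquad\text{or}\qquad
(z,c)=(\zeta,c(\zeta)),$$
there is a nonzero $U(z)$-invariant linear form $\ell$ on $\pi$ such that
$\ell(z(\varpi)v)=c\,\ell(v)$.
\end{prop}

\section{Proof of Theorem \ref{main}}\label{proof}

We first show that $\cH=0$. Suppose not, and write $\cH=\int^\oplus\pi_t\,d\nu(t)$ with
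each $\pi_t$ irreducible. The orthogonal projection $\cS\to\cH$ has dense image, and
$\cS$ has countable dimension. So for almost every $t$ the projection gives a nonzero
$G$-map from $\cS$ to the space $\pi_t^\infty$ of smooth vectors, see \cite[\S1]{B}.
This map is onto, as $\pi_t^\infty$ is irreducible and admissible. Its adjoint embeds
$\pi_t^\infty$ in $C^\infty(S\backslash G,\psi)$. Therefore Proposition \ref{hasexp}
applies to $\pi_t^\infty$.

Let $z,c,\ell$ be as in that proposition, and put $a=z(\varpi)$. Choose $K'$ such that
$\ell$ is nonzero on $\pi_t^{K'}$. For $v$ in this space, the Iwahori factorization
shows that $e_{K'}av$ is the average of $av$ over $K'\cap U(z)$. Hence
$\ell(e_{K'}av)=c\,\ell(v)$. So $c$ is an eigenvalue of $e_{K'}a$ on the finite
dimensional space $\pi_t^{K'}$.

There are only countably many triples $(z,c,K')$, so one of them serves on a set of
positive measure. The decomposable operator $e_{K'}a-c$ then has a nonzero kernel on
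$\cH^{K'}$. This contradicts Proposition \ref{noexp}. Thus $\cH=0$, and Proposition
\ref{image} gives the decomposition of $L^2(S\backslash G,\psi)$.

The passage to $M\backslash G$ is an instance of the unfolding of \cite[\S9.5]{SV}. The
Fourier transform identifies $L^2(M\backslash P)=L^2(N)$ with $L^2(\widehat N)$. The
orbit of $\psi$ has full measure in $\widehat N$. So this representation of $P$ is
unitarily induced from $(S,\psi)$, and induction in stages gives
$L^2(M\backslash G)\cong L^2(S\backslash G,\psi)$.

Finally, $\tau\mapsto\Pi(\tau)$ is injective by the Langlands classification, and the
atoms of $\mu$ are the discrete parameters of $\SO_{2r+1}$. This completes the proof of
Theorem \ref{main}.

\section{Applications}

We begin with the space $M\backslash G$ of Theorem \ref{e6}(1). Grade the Lie algebra
of $E_6$ by the coefficients of $\alpha_1$ and $\alpha_6$. The part of degree $(0,0)$ is
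the Lie algebra of $M_0=M\cap L'$, which is of type $D_4$. The other parts have degrees
$\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$, and each has dimension $8$. We have
$${\rm Lie}(N)=\fg_{1,0}\oplus\fg_{1,1},\qquad
{\rm Lie}(U')=\fg_{0,1}\oplus\fg_{1,1}.$$
The quotient of $L'$ by its centre is $\PGSO_{10}$, and $M_0\exp\fg_{1,0}$ maps onto the
parabolic subgroup of case (1) with $n=3$.

Let $v\in\fg_{-1,0}$ be anisotropic. The bracket with $v$ is Clifford multiplication,
hence an isomorphism $\fg_{0,-1}\to\fg_{-1,-1}$. Also $M_0$ is transitive on the
anisotropic vectors. So the orbit of $\psi_v$ under $M$ is open and of full measure in
$\widehat N$. Let $A'$ be the stabilizer of $v$ in $M_0$; it is reductive. The
stabilizer of $v$ in $M$ contains $A'\exp\fg_{0,1}$, and both groups have dimension
$30$. The stabilizer therefore normalizes $\exp\fg_{0,1}$, so lies in
$M_0\exp\fg_{0,1}$, and equals $A'\exp\fg_{0,1}$.

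As in the last section, $L^2(M\backslash G)$ is then unitarily induced from the
character $\psi_v$ of
$$A'\exp(\fg_{0,1})\,N=(A'\exp\fg_{1,0})\,U' .$$
This character is trivial on $U'$, and $A'\exp\fg_{1,0}$ is the inverse image in $L'$ of
the Shalika subgroup of $\PGSO_{10}$. Theorem \ref{e6}(1) now follows from Theorem
\ref{main} by induction in stages.

For another application, let $G=E_7$. Since $P$ is conjugate to its opposite, $G$ has an
orbit of full measure on $P\backslash G\times P\backslash G$, with stabilizer $M$. The
tensor product of two unitary degenerate principal series is therefore induced from a
unitary character of $M$. Such a character is trivial on $F_4$, so that unfolding again
gives $L^2(S\backslash G,\psi)$. We obtain the following corollary.

\begin{cor}
For $G=E_7$ and any unitary characters $\chi_1,\chi_2$ of $M$,
$$\Ind_P^G\chi_1\ \widehat\otimes\ \Ind_P^G\chi_2\cong
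\int^\oplus_{\cT_3}\Pi(\tau)\,d\mu(\tau).$$
\end{cor}

\section{The space $F_4\backslash E_6$}

We now prove Theorem \ref{e6}(2). The argument is the one given for $E_7$, with
$$G=E_6,\qquad S=A=F_4,\qquad N=1,\qquad\psi=1,\qquad h=e^-=0 .$$
We go through the places where the structure of $\fg$ was used.

Let $\theta$ be the pinned involution which fixes $A$. Then $\fg=\fa\oplus V$. The
weights of $V$ are the short roots, each once, and zero, twice. The conjugates of $V[0]$
are Zariski dense in $V$. Define $Z$, $L$, $U$, $\lambda$, $\zeta$ and $w$ as before.
Then $L/Z=\PGL_3\times\PGL_3$, the factors are interchanged by $\theta$, and $S_L/Z$ is
the diagonal. The weight $\lambda=\rho_l$ is $\omega_2+\omega_4$. On $Z$, the characters
$\delta$ and $\delta_{S\cap Q}$ are given by $4\rho_s+2\rho_l$ and $2\rho_s+2\rho_l$. So
\eqref{modulus} holds, and $\kappa$ is given by $2\rho_s$. Accordingly we drop the factor
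$2$ from the exponent in the definition of $c(z)$.

In place of Theorem \ref{duhamel} we have the Plancherel formula of Harish-Chandra,
$$\cL=\cL_0=L^2(\PGL_3)=\int^\oplus\sigma\boxtimes\sigma^\vee\,d\sigma .$$
The element $w$ represents the longest element of the Weyl group of $E_6$, and acts on
the roots by $-\theta$. So it interchanges the two factors of $L/Z$, and acts on the
diagonal by an outer automorphism. It therefore fixes the class of
$\sigma\boxtimes\sigma^\vee$. Sections \ref{embed} and \ref{decay} used only
\eqref{modulus}, the value of $\rho-\lambda$ on $T$, the temperedness of $\cL$ and
$\cL_0$, and that $\cL$ is multiplicity free with spectrum fixed pointwise by $w$. Thus
Propositions \ref{image} and \ref{noexp} hold.

In Section \ref{chain} we keep the data $z_j,\beta_j,H_j$ of Section \ref{e7}, and take
$y_j\in V[-\beta_j]$. No exchange of roots is needed, because $A\cap U_j$ is already
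normal in $U_j$, with quotient $W=V[B_j]$. A form of level $j$ is now required to
transform by $d_1\cdots d_j$ under $T_j$. Lemma \ref{fourier} gives the same two cases,
with the same eigenvalue $q^{|B_j|}c(\zeta_j)$ in the second.

In Lemma \ref{relevant} we have $\fs^\perp=V$, and the bound becomes $6+24=30$. The
element $x=y_1+y_2$ has a nonzero component in each of the four negative simple root
spaces of $\fl$, so it is regular nilpotent there. We take $h_x=(2,2,2,2)$. Its
eigenvalues are even, and $\dim\fg_x=22+8=30$. The deformation starts at $t=1/8$, where
$\exp\fr_t=U_1U_2$, and proceeds without change. Only the first two weights of
\eqref{four} occur. So the final character of $Z$ is
$d_1d_2|\epsilon_3|^{-1}|\epsilon_4|^{-1}=\kappa$.

Hence Proposition \ref{hasexp} holds too. The argument of Section \ref{proof} gives
$\cH=0$, and Theorem \ref{e6}(2) follows.

\begin{thebibliography}{CHH}

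\bibitem[BK]{BK} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous
spaces}, J. Eur. Math. Soc. 17 (2015).

\bibitem[B]{B} J. Bernstein, \emph{On the support of Plancherel measure}, J. Geom. Phys.
5 (1988).

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group
$GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BP1]{BP1} R. Beuzart-Plessis, \emph{Plancherel formula for
$\GL_n(F)\backslash\GL_n(E)$ and applications to the Ichino--Ikeda and formal degree
conjectures for unitary groups}, arXiv:1812.00047.

\bibitem[BP2]{BP2} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for
the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

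\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. 387 (1988).

\bibitem[De]{De} P. Delorme, \emph{Neighborhoods at infinity and the Plancherel formula
for a reductive $p$-adic symmetric space}, arXiv:1404.1720.

\bibitem[DP]{DP} S. Dijols and D. Prasad, \emph{Symplectic models for unitary groups},
Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Du]{Du} N. Duhamel, \emph{Formule de Plancherel sur
$GL_n\times GL_n\backslash GL_{2n}$}, arXiv:1912.08497.

\bibitem[GG]{GG} W. T. Gan and R. Gomez, \emph{A conjecture of Sakellaridis--Venkatesh on
the unitary spectrum of spherical varieties}, Progr. Math. 257, Birkh\"auser, 2014.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{On a correspondence
between cuspidal representations of $\GL_{2n}$ and $\widetilde{\Sp}_{2n}$}, J. Amer.
Math. Soc. 12 (1999).

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate
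Whittaker models}, Compos. Math. 153 (2017).

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine Angew.
Math. 423 (1992).

\bibitem[JQ]{JQ} D. Jiang and Y. Qin, \emph{Residues of Eisenstein series and generalized
Shalika models for $\SO_{4n}$}, J. Ramanujan Math. Soc. 22 (2007).

\bibitem[KS]{KS} F. Knop and B. Schalke, \emph{The dual group of a spherical variety},
Trans. Moscow Math. Soc. 78 (2017).

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{Model transition for representations of
metaplectic type}, arXiv:1403.6787.

\bibitem[LO]{LO} E. Lapid and O. Offen, \emph{Explicit Plancherel formula for the space
of symplectic forms}, arXiv:1909.11971.

\bibitem[Mo]{Mo} C. M\oe glin, \emph{Front d'onde des repr\'esentations des groupes
classiques $p$-adiques}, Amer. J. Math. 118 (1996).

\bibitem[Mu]{Mu} S. Mukherjee, \emph{Plancherel decompositions and distinctions for
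$\Sp_{2n}\backslash\GL_{2n+1}$ and $P(\Sp_{2n})\backslash\GL_{2n}$}, arXiv:2610.23737.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{Spherical functions on spherical varieties},
Amer. J. Math. 135 (2013).

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on
spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Sm]{Sm} J. M. Smith, \emph{Speh representations are relatively discrete},
arXiv:1812.04091.

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}

\end{document}
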